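\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\pen}{pen}

\title[A short proof of model selection for Poisson processes]{A short proof of the model selection theorem for Poisson processes with covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hellinger loss, Metric dimension, Model selection, Poisson processes.}
\subjclass[2020]{62G05, 62G35}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sart's oracle inequality for the intensity of Poisson processes with covariates. It rests on one pointwise inequality between real numbers and on the convergence of $\sum k^{-2}$. It requires no concentration inequality, no peeling, no general theorem on $T$-estimators and no reduction to non-negative models. It also yields an exponential moment bound with explicit constants. The original proof takes the bounds on the metric dimensions to be non-increasing. We show by an example that this convention has to be read as a part of the statement.
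\end{abstract}

\maketitle

\section{Introduction}

Let $N_1,\dots,N_n$ be independent Poisson processes on a measure space $(\TT,\mu)$, and let $x_1,\dots,x_n$ be known points of a measurable space $\XX$. The intensity of $N_i$ with respect to $\mu$ is $s(\cdot,x_i)$, where $s$ is an unknown non-negative function on $\TT\times\XX$, integrable with respect to $M=\mu\otimes n^{-1}\sum_{i=1}^n\delta_{x_i}$. We write $\|\cdot\|$ and $d_2$ for the norm and the distance of $\LL^2=\LL^2(\TT\times\XX,M)$. The loss of an estimator $\hat s$ is
$$H^2(s,\hat s)=\frac12\big\|\sqrt s-\sqrt{\hat s}\big\|^2 .$$
Given a countable family $\V$ of models $V\subset\LL^2$ with weights $\Delta(V)$, Theorem~2.1 of \citet{Sart} provides an estimator such that
$$C\,\E\left[H^2(s,\hat s)\right]\le\inf_{V\in\V}\left\{d_2^2(\sqrt s,V)+\eta_V^2+\frac{\Delta(V)}{n}\right\},$$
together with an exponential deviation bound. Here $C>0$ is universal and $n\eta_V^2$ measures the dimension of $V$. Our purpose is to prove this theorem in an elementary way.

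Let us first describe the existing arguments. Sart uses a test whose mean and variance are bounded as in \citet{Baraud}, and controls its errors by a Bennett-type inequality. He turns the nets of the models into nets of intensities by Propositions~7 and~12 of \citet{Birge06}, and concludes by Theorem~5 of that paper, the general theorem on $T$-estimators. Since the data form one Poisson process on $\TT\times\{1,\dots,n\}$, one may instead use the tests of \citet{Birge07}, but the last two steps remain. The $\rho$-estimators of \citet{BBS} and \citet{BB18} have a simpler selection rule. Their analysis, written for independent observations, combines mean and variance bounds with concentration of suprema of empirical processes. \citet{BB20} and, for Poisson processes with covariates, \citet{BR} work with Laplace transforms instead. Their estimators are randomised, and complexity is measured through a prior. The latter paper also allows corrupted observations, which we do not consider.

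Our proof is built on the antisymmetric statistic
\begin{equation}\label{eqT}
T(g,h)=\sum_{i=1}^n\int_\TT\log\left(\frac{g_++2h_+}{2g_++h_+}\right)(t,x_i)\dd N_i(t)-\frac n6\left(\|h\|^2-\|g\|^2\right),
\end{equation}
where $g,h\in\LL^2$, $g_+=\max(g,0)$ and $0/0=1$. When $g,h\ge0$, it is half the log-likelihood ratio between the intensities $(g+2h)^2/9$ and $(2g+h)^2/9$. Testing through such intermediate points is an idea of Birg\'e, see \citet{Birge07,Birge13}. We borrow the penalized min--max rule, and the way antisymmetry enters its analysis, from $\rho$-estimation. Summing exponential moments against the weights is in the tradition of \citet{BC} and \citet{Zhang}.

Two observations make the proof short. First, in (\ref{eqT}) the positive parts appear in the logarithm but not in the norms. With this choice, a few lines of algebra bound $\E[e^{T(g,h)}]$ for all $s$ and all $g,h$, \emph{whatever their signs}. This one bound replaces the mean and variance computations, the concentration inequality and the transformation of the nets. Second, once the points of a net are ranked by their distance to a fixed function, the definition of the metric dimension says directly that the $k$th point contributes at most $k^{-2}$ to the relevant sum. This replaces peeling. From the theory of Poisson processes we only use their Laplace functional.

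The results are stated in Section~\ref{secresults} and proved in Section~\ref{secproofs}. The whole proof of Sart's theorem is contained in Sections~\ref{secmain} and~\ref{seccor}.

In what follows, $\B(\varphi,r)$ is the closed ball of $\LL^2$ with center $\varphi$ and radius $r$, $|A|$ is the number of elements of $A$, and $\vee$, $\wedge$ denote maximum and minimum. Finite sets are considered countable.

\section{The model selection theorem}\label{secresults}

We measure the size of a model as in Definition~6 of \citet{Birge06}.

\begin{definition}\label{defdim}
Let $D_V:(0,+\infty)\to[1/2,+\infty)$ be right-continuous, with $D_V(\eta)/\eta^2\to0$ as $\eta\to+\infty$. A non-empty set $V\subset\LL^2$ is a model with metric dimension bounded by $D_V$ if, for each $\eta>0$, there is a set $S_V(\eta)\subset\LL^2$ that meets $\B(f,\eta)$ for every $f\in V$ and satisfies
\begin{equation}\label{eqcount}
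|S_V(\eta)\cap\B(\varphi,x\eta)|\le\exp\left(D_V(\eta)x^2\right)\quad\text{for all $\varphi\in\LL^2$ and $x\ge2$.}
\end{equation}
We then put $\eta_V=\inf\{\eta>0,\ D_V(\eta)\le n\eta^2\}$.
\end{definition}

This is Definition~2.1 of \citet{Sart}, where ``$f\in\LL^2$'' is a misprint for ``$f\in V$''. From now on, $\V$ is a non-empty countable family of models and $\Delta:\V\to[0,+\infty)$ satisfies $\sum_{V\in\V}e^{-\Delta(V)}\le1$.

\begin{thm}[Sart]\label{thmSart}
Let the bounds $D_V$ be non-increasing. There is an estimator $\hat s$ such that, whatever $s$ and $\xi>0$,
\begin{equation}\label{eqSart}
\PP\left[CH^2(s,\hat s)\ge\inf_{V\in\V}\left\{d_2^2(\sqrt s,V)+\eta_V^2+\frac{\Delta(V)}n\right\}+\xi\right]\le e^{-n\xi},
\end{equation}
with $C=1/7056$. Moreover, $C\,\E[H^2(s,\hat s)]$ is at most the infimum in (\ref{eqSart}).
\end{thm}

We obtain it from the following stronger result, in which the $D_V$ need not be monotone.

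\begin{thm}\label{thmexp}
For each $V\in\V$, choose $r_V>0$ such that $48D_V(r_V)\le nr_V^2$. There is an estimator $\hat s$ such that, whatever $s$,
\begin{equation}\label{eqexp}
\log\E\left[\exp\left(\frac n{48}H^2(s,\hat s)\right)\right]\le\inf_{V\in\V}\left\{3n\,d_2^2(\sqrt s,V)+3nr_V^2+\Delta(V)\right\}.
\end{equation}
\end{thm}

In \citet{Sart}, the monotonicity of $D_V$ does not appear in the statement. It is adopted in the proof (Section~6.1.3) as involving no loss of generality, and it holds in all the applications of that paper. One can indeed replace $D_V(\eta)$ by $\sup_{\eta'\ge\eta}D_V(\eta')$ when this is finite, but doing so may increase $\eta_V$. The next proposition shows that the condition cannot simply be deleted.

\begin{prop}\label{propcounter}
Let $n=1$. For each integer $m\ge2$, there are a space $(\TT,\mu)$, a finite model $V$ of non-negative functions and a bound $D_V$ with $\eta_V^2=1/2$, such that every estimator satisfies
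$$\max_{\sqrt s\in V}\E\left[H^2(s,\hat s)\right]\ge\frac{1+\log m}{16e}.$$
\end{prop}

With $\V=\{V\}$ and $\Delta(V)=0$, inequality (\ref{eqSart}) would bound this risk by $3/(2C)$. No universal $C$ can do so for all $m$.

\medskip
\noindent\textit{Remark.} Sart's construction also ensures that $\sqrt{\hat s}$ is the positive part of an element of a model. Ours does too when the nets lie in the models, which can be arranged as in Proposition~7 of \citet{Birge06}. Move each point of $S_V(\eta/2)$ to a point of $V$ at distance at most $\eta/2$, and discard it if there is none. Since $(2x+1)^2\le7x^2$ for $x\ge2$, the new set satisfies Definition~\ref{defdim} with the bound $7D_V(\eta/2)$. In Theorem~\ref{thmSart}, this multiplies $\eta_V$ by at most $3$, so that (\ref{eqSart}) holds with $C/9$.

\section{Proofs}\label{secproofs}

\subsection{Proof of Theorem~\ref{thmexp}}\label{secmain}

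\subsubsection{Construction of the estimator}
Let $S_V=S_V(r_V)$ and $S=\bigcup_{V\in\V}S_V$. By (\ref{eqcount}), each ball contains finitely many points of $S_V$, so $S$ is countable. We fix an enumeration of $S$ and a measurable version of each of its elements. For $g\in S$, set
\begin{align*}
\pen(g)&=\inf\left\{nr_V^2/6+\Delta(V),\ V\in\V,\ g\in S_V\right\},\\
\gamma(g)&=\sup_{h\in S}\left\{T(g,h)-\pen(h)\right\}+\pen(g).
\end{align*}
Taking $h=g$ shows that $\gamma(g)\in[0,+\infty]$. Let $\hat g$ be the first element of $S$ such that $\gamma(\hat g)\le\inf_S\gamma+1$. It exists and is measurable, and we define $\hat s=(\hat g_+)^2$.

\subsubsection{Two lemmas}

\begin{lemma}\label{lemT}
For all $g,h\in\LL^2$,
$$\E\left[e^{T(g,h)}\right]\le\exp\left(n\|\sqrt s-g\|^2-\frac n{12}\|g-h\|^2\right).$$
\end{lemma}

\begin{proof}
Let $w=(g_++2h_+)/(2g_++h_+)$, which takes its values in $[1/2,2]$. By independence and the formula for the Laplace functional, $\E\exp\int\phi\dd N_i=\exp\int(e^\phi-1)s(\cdot,x_i)\dd\mu$ for bounded measurable $\phi$ (see (1.2) in \citealp{Birge07}), we have
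\begin{equation}\label{eqLaplace}
\log\E\left[e^{T(g,h)}\right]=n\int\left[(w-1)s-\frac{h^2-g^2}6\right]\dd M.
\end{equation}
Put $u=(2g_++h_+)/3$. Where $u>0$, we have $w-1=1-g_+/u$ and $s/u\ge2\sqrt s-u$, hence
$$(w-1)s\le s-2g_+\sqrt s+g_+u.$$
Where $u=0$, this inequality reads $0\le s$ and is still true. Now $g_+\ge g$ and $3g_+u=2g_+^2+g_+h_+\le2g^2+(g+h)^2/4$. Therefore
\begin{align*}
(w-1)s&\le s-2g\sqrt s+\frac{2g^2}3+\frac{(g+h)^2}{12}\\
&=(\sqrt s-g)^2+\frac{h^2-g^2}6-\frac{(g-h)^2}{12},
\end{align*}
and it remains to insert this in (\ref{eqLaplace}).
\end{proof}

\begin{lemma}\label{lemsum}
For all $g\in\LL^2$,
$$\sum_{h\in S}\exp\left(-\pen(h)-\frac n{24}\|g-h\|^2\right)\le2.$$
\end{lemma}

\begin{proof}
Fix $V$ and list the points $h_1,h_2,\dots$ of $S_V$ by non-decreasing distance to $g$. Applying (\ref{eqcount}) with $\eta=r_V$, $\varphi=g$ and $x^2=4+\|g-h_k\|^2/r_V^2$, we get
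$$k^2\le\exp\left(2D_V(r_V)x^2\right)\le\exp\left(\frac{nr_V^2}6+\frac n{24}\|g-h_k\|^2\right).$$
Since $e^{-\pen(h)}\le\sum_{V:\,h\in S_V}e^{-nr_V^2/6-\Delta(V)}$, the sum in the lemma is at most $\sum_{V}e^{-\Delta(V)}\sum_{k\ge1}k^{-2}\le2$.
\end{proof}

\subsubsection{End of the proof}
Fix $V\in\V$ and let $g$ be a point of $S_V$ closest to $\sqrt s$, so that $\|\sqrt s-g\|\le d_2(\sqrt s,V)+r_V$. Define
$$Z=\sup_{h\in S}\left\{T(g,h)-\pen(h)+\frac n{24}\|g-h\|^2\right\}.$$
Bounding the supremum of the exponentials by their sum, we deduce from the two lemmas that
\begin{equation}\label{eqZ}
\E\left[e^Z\right]\le2\exp\left(n\|\sqrt s-g\|^2\right).
\end{equation}
Since $T(\hat g,g)=-T(g,\hat g)$, the definitions of $Z$, $\gamma$ and $\hat g$ give
\begin{align*}
\frac n{24}\|g-\hat g\|^2&\le Z+T(\hat g,g)+\pen(\hat g)\le Z+\gamma(\hat g)+\pen(g)\\
&\le Z+\gamma(g)+1+\pen(g)\le2Z+2\pen(g)+1.
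\end{align*}
Besides, $H^2(s,\hat s)\le\frac12\|\sqrt s-\hat g\|^2\le\|\sqrt s-g\|^2+\|g-\hat g\|^2$. Hence, by (\ref{eqZ}),
\begin{align*}
\log\E\left[\exp\left(\frac n{48}H^2(s,\hat s)\right)\right]
&\le\frac{49}{48}\,n\|\sqrt s-g\|^2+\pen(g)+\frac12+\log2\\
&\le\frac{49}{24}\,n\left(d_2^2(\sqrt s,V)+r_V^2\right)+\frac{nr_V^2}6+\Delta(V)+2.
\end{align*}
As $nr_V^2\ge48D_V(r_V)\ge24$ and $V$ is arbitrary, (\ref{eqexp}) follows. \qed

\subsection{Proof of Theorem~\ref{thmSart}}\label{seccor}
We have $0<\eta_V<+\infty$, and $D_V(\eta_V)\le n\eta_V^2$ by right-continuity. Thus $48D_V(7\eta_V)\le48D_V(\eta_V)\le n(7\eta_V)^2$, and Theorem~\ref{thmexp} applies with $r_V=7\eta_V$. If $R$ denotes the infimum in (\ref{eqSart}), it gives
$$\E\left[\exp\left(147\,n\left(CH^2(s,\hat s)-R\right)\right)\right]\le1,\qquad C=\frac1{48\times147}=\frac1{7056}.$$
Markov's inequality yields (\ref{eqSart}), and Jensen's inequality yields the bound in expectation. \qed

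\subsection{Proof of Proposition~\ref{propcounter}}
As $n=1$, we omit the covariate. Let $L=1+\log m$, let $\mu$ give mass $L$ to each point of $\TT=\{1,\dots,m\}$, and let $V=\{g_1,\dots,g_m\}$, where $g_j$ is the indicator function of $\TT\setminus\{j\}$.

Suppose that a ball of radius $r$ contains $k\ge1$ points of $V$. Their mean squared distance to its center is at least their mean squared distance to their barycenter, whence
$$r^2\ge L(1-1/k)\ge(1+\log k)(1-1/k)\ge\log k.$$
The last step uses $\log k\le k-1$. As $k\le m$, we obtain $k\le\exp(r^2\wedge L)$. Definition~\ref{defdim} therefore holds with $S_V(\eta)=V$ and $D_V(\eta)=(1/2)\vee(\eta^2\wedge L)$, for which $\eta_V^2=1/2$.

Let $\PP_j$ and $\E_j$ correspond to $s=g_j^2$. For $j\ne k$, let $A_{jk}$ be the event that $\{t,\ N_1(\{t\})=0\}=\{j,k\}$. Distinct pairs $\{j,k\}$ give disjoint events. The restrictions of $\PP_j$ and $\PP_k$ to $A_{jk}$ coincide, and their common mass is
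$$e^{-L}\left(1-e^{-L}\right)^{m-2}\ge\frac1{em}\left(1-\frac1e\right)\ge\frac1{2em}.$$
Moreover, $H^2(g_j^2,\hat s)+H^2(g_k^2,\hat s)\ge H^2(g_j^2,g_k^2)/2=L/2$. Consequently,
$$\frac1m\sum_{j=1}^m\E_j\left[H^2(g_j^2,\hat s)\right]\ge\frac1m\binom m2\frac1{2em}\,\frac L2\ge\frac L{16e},$$
which proves the proposition. \qed

\end{document}
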